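\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\lcp{{\rm lcp}}
\def\lcs{{\rm lcs}}
\def\LL{{\mathcal L}}

\begin{document}

\title{Squarefree Words with Forbidden Factors:\\ Morphic Solutions and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if an infinite squarefree word avoids a given finite set
of factors, then so does a uniformly recurrent morphic squarefree word.
We deduce that it is decidable whether squares and a given finite set of
factors can be avoided simultaneously. The same holds when the
constraint is given by a finite labelled graph.
\end{abstract}

\section{Introduction}

A {\it square} is a nonempty word $ss$, and $|s|$ is its {\it period}.
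A word is {\it squarefree} if none of its factors is a square. An
infinite word is {\it morphic} if it is a morphic image of a word
obtained by iterating a morphism \cite{AS}. It is {\it uniformly
recurrent} if each of its factors occurs with bounded gaps.

The standard example is the fixed point ${\tt 210201210120}\cdots$ of
${\tt 2}\to{\tt 210}$, ${\tt 1}\to{\tt 20}$, ${\tt 0}\to{\tt 1}$. It is
squarefree, and it avoids {\tt 010} and {\tt 212}. In 1912 Thue
\cite{Thue} described the ternary squarefree words that avoid this pair,
and treated two other pairs in the same way. Each time he found a
morphic solution. The general problem is the following.

\begin{center}
Given a finite set $F$ of words, is there an infinite\\
squarefree word with no factor in $F$?
\end{center}

When the answer is no, a backtracking search shows it. When the answer
is yes, the usual method is to guess a morphism and verify it.
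Algorithms for the verification are due to Berstel \cite{Berstel},
Mignosi and S\'e\'ebold \cite{MS}, Cassaigne \cite{Cassaigne}, and, for
automatic sequences, Allouche, Rampersad and Shallit \cite{ARS}. None of
this guarantees that there is a morphism to be guessed.

Currie \cite{Currie} studied the case of forbidden words of length two,
that is, nonrepetitive walks in digraphs. Counting arguments such as
Rosenfeld's \cite{Rosenfeld} give sufficient conditions, but they need
exponentially many solutions. In Thue's examples, and in the later ones
collected in \cite{OR,BO}, the solutions are far fewer. For general
patterns in place of squares, avoidability over a fixed alphabet was
recently shown to be undecidable, and morphic solutions need not exist
\cite{Undec}. We show that squares behave well.

\begin{theorem}\label{morphic}
Let $F$ be a finite set of words over a finite alphabet. If some infinite
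squarefree word has no factor in $F$, then some uniformly recurrent
morphic squarefree word has no factor in $F$.
\end{theorem}

\begin{theorem}\label{decide}
Given a finite alphabet and a finite set $F$, it is decidable whether
some infinite squarefree word has no factor in $F$.
\end{theorem}

In Section~\ref{delete} we describe how two squarefree words are glued by
deleting squares. In Section~\ref{few} we reduce both theorems to the
existence of a solution with few factors of some large length. In
Section~\ref{variants} we obtain such a solution whenever many different
words fit into the same context. The remaining case is called rigid. We
show in Section~\ref{glue} that gluing is then fast, and in
Section~\ref{local} that the factors of a given length fall into finitely
many simple families. Section~\ref{end} completes the proof, and
Section~\ref{appl} gives two applications.

\section{Deleting squares}\label{delete}

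The alphabet is fixed, and an {\it absolute} constant depends at most on
the alphabet. We ignore the rounding of lengths. The words of $F$ have
length at most $m$, and a word is {\it legal} if it has no factor in $F$.
We write $\lcp$ and $\lcs$ for the lengths of the longest common prefix
and suffix. The halves of a square are its {\it arms}, and the point
between them is its {\it centre}. We often use the following fact.
\begin{itemize}
\item[(O)] In a squarefree word, two occurrences of the same nonempty
word do not overlap.
\end{itemize}

Call $s$ a {\it circle} if $ss$ contains no shorter square. Part (a) of
the next lemma is known \cite{Shur,CGS}. The operation $ss\to s$ is
studied in \cite{GS}.

\begin{lemma}\label{reduce}
Let $ss$ be a shortest square in $xssy$, and let $T=|s|$.
\begin{itemize}
\item[(a)] A factor of $s^\omega$ of length at least $T$ has no period
less than $T$.
\item[(b)] The word $xsy$ has no square of period less than $T$. It has
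the same prefix and suffix of length $T$ as $xssy$, and its factors of
length at most $T+1$ are factors of $xssy$.
\item[(c)] If a factor $z$ of $xssy$ contains $r$ disjoint marked
factors, then $xsy$ contains a factor of $z$ with at least $(r-1)/2$ of
them.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose a conjugate $s'$ of $s$ has a smaller period. Then it has a
border $b$ with $0<|b|\le T/2$. The square $bb$ occurs in $s's'$, and
hence in $ss$, a contradiction. This proves (a). A factor of $xsy$ either
lies in $xs$ or $sy$, or contains $s$ in its interior. So (b) follows
from (a). For (c), cut $z$ at the centre of the square.
\end{proof}

To {\it glue} a squarefree word $A$ to a squarefree word $B$, start from
$AB$ and repeat the following step. Take a shortest square, of period
$T$. It straddles the junction, say with $e$ letters on the left. If
$e\le T$, delete the $T$ letters to the right of the junction (a
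{\it right step}). Otherwise delete the $T$ letters to its left (a
{\it left step}). Either way $ss$ is replaced by $s$.

The current word is always a prefix of $A$ followed by a suffix of $B$.
By Lemma~\ref{reduce} the periods of the steps never decrease. If $AB$ is
legal and has no square of period less than $m$, every word obtained is
legal.

\section{Words with few factors}\label{few}

A word is {\it $(R,\ell)$-covered} if there are $R$ squarefree words of
length at most $2\ell$ that among them contain all its factors of length
$\ell$. Sections~\ref{variants}--\ref{end} prove the following.

\begin{proposition}\label{key}
There is an absolute constant $R$ with this property. If there is a legal
infinite squarefree word, then there is one that is $(R,\ell)$-covered
for some $\ell\ge m$.
\end{proposition}

Here we deduce the theorems. The plan is to attach a finite type to each
scale, find two scales of the same type, and iterate the morphism between
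them. This is in the spirit of Durand's work on derived sequences
\cite{Durand}. The choice of cut points follows the usual marker lemma
\cite{Krieger}.

Let $w$ be legal, squarefree and $(R,\ell)$-covered, with
$\ell\ge\max(2m,10^5R)$. Put $n=\ell/100$, $\delta=n/(300R)$ and
$r=10^5R$. Cut the covering words into blocks of length $n$, and list the
at most $300R$ resulting {\it markers}. Every factor of $w$ of length
$2n$ contains a marker.

Go through the list in order. Declare each position where the current
marker begins to be a {\it cut}, unless it is within $\delta$ of a cut
already declared. Consecutive cuts are then between $\delta$ and $3n$
apart. Whether a position is a cut depends only on the letters within
distance $2n$.

Label each cut by the factor of radius $10n$ around it. A label $b$
determines the word $\theta(b)$ running to the next cut. By (O), the
number of labels is bounded in terms of $R$. A sequence of labels is
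{\it admissible} if any $r$ consecutive terms occur consecutively in $w$.

Let $y$ be two-sided and admissible. Since $r\delta\ge60n$, the factors
of $\theta(y)$ of length $50n$ are factors of $w$. Hence $\theta(y)$ is
legal, it has no square of period at most $25n$, and the labelling rule
applied to it returns $y$. We use the word {\it chart} for any finite
collection of such data (parameters, markers, labels, allowed
$r$-blocks) having these three properties, with
$\delta\le|\theta(b)|\le3n$ and $r\delta\ge60n$. The properties are
local, so they can be checked.

Let $\mathcal D$ be the set of triples $(a,c,b)$ of words of at most $r$
labels such that $c$ is nonempty and $\theta(c)=pq$, where $p$ is a
prefix of $\theta(b)$ and $q$ is a suffix of $\theta(a)$. An
{\it obstruction} is a factor $avcvb$ with $(a,c,b)\in\mathcal D$.

\begin{lemma}\label{obstr}
Let $y$ be two-sided and admissible. Then $\theta(y)$ contains a square
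of period $T$ if and only if $y$ contains an obstruction with
$|\theta(vc)|=T$.
\end{lemma}

\begin{proof}
An obstruction gives the square $(q\theta(v)p)^2$. Conversely, a square
has period greater than $25n$. The cuts of its first arm at distance at
least $10n$ from the ends of that arm reappear in the second arm, with
the same labels. Let $v$ run from the first such cut to the last, and let
$c$ lie between the two copies of $v$. Then $|\theta(c)|\le26n$, and the
centre of the square splits $\theta(c)$ as required.
\end{proof}

The {\it type} of a chart consists of its set of labels up to renaming,
its allowed $r$-blocks, and $\mathcal D$. For given $R$ there are
finitely many types.

\begin{lemma}\label{compact}
For each $R$ there are $N(R)$ and $R'$ with the following property. Let
$\ell\ge\max(2m,10^5R)$. If some legal squarefree word of length
$N(R)\ell$ is $(R,\ell)$-covered, then some legal infinite squarefree
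word is $(R',\ell/2)$-covered.
\end{lemma}

\begin{proof}
Away from its ends, the given word yields an admissible word without
obstructions, of at least $N(R)$ labels. There are finitely many types.
So if $N(R)$ is large, K\"onig's lemma gives a two-sided admissible word
without obstructions. Apply $\theta$ to it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{morphic} and~\ref{decide}]
A {\it certificate} consists of two charts $\theta,\theta'$ of the same
type, with $\delta'\ge6n$, and a primitive morphism $\varphi$ on their
common set of labels. We require that two-sided admissible words exist
and that, for each such word $y$, the word $\varphi(y)$ is admissible and
is the $\theta$-labelling of $\theta'(y)$. Precisely, $\varphi(b)$ lists
the $\theta$-cuts lying in the block $\theta'(b)$. These conditions can
be checked.

A certificate yields a morphic solution. An obstruction in $\varphi(y)$
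with $|vc|=t$ gives a square in $\theta'(y)$ of period at most $3nt$.
Hence it gives an obstruction in $y$ with $|vc|\le t/2$. So the squares
in $\theta(\varphi^k(y))$ have period at least $2^k\delta$. Some power of
$\varphi$ has a fixed point, and each factor of this fixed point occurs
in $\varphi^k(y)$ for all large $k$. Its image under $\theta$ is
therefore legal, squarefree, morphic and uniformly recurrent.

Now suppose that a legal infinite squarefree word exists. By
Proposition~\ref{key} there is a sequence of such words $w_1,w_2,\ldots$,
where $w_i$ is $(R,\ell_i)$-covered, $\ell_i\ge m_i$, and the factors of
$w_{i+1}$ of length $m_{i+1}$ are factors of $w_i$. We may take each
$w_i$ uniformly recurrent, and we may choose $m_{i+1}$ as large as we
like after $w_i$.

Two of the charts, those of $w_i$ and $w_j$ with $i<j$, have the same
type. If $m_{i+1}$ was large enough, the $\theta_i$-labelling of
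$\theta_j(y)$ is admissible whenever $y$ is. Moreover every block
$\theta_j(b)$ contains all the labels of $w_i$. This is a certificate,
and Theorem~\ref{morphic} follows.

For Theorem~\ref{decide}, search in parallel for a certificate and for a
length at which no legal squarefree word exists. Exactly one of the
searches succeeds.
\end{proof}

\section{Variants in a common context}\label{variants}

From now on $X$ is the two-sided orbit closure of a legal, uniformly
recurrent, squarefree word, and $\LL$ is its set of factors.

\begin{lemma}\label{three}
There is an absolute constant $k_0$ with the following property. Let
$N\ge2m$, and let $x,y\in\LL$ have length $2N$. Let $v_1,\ldots,v_{k_0}$
have length at most $N/100$. Suppose that every $xv_ky$ is legal and
squarefree, and that
\begin{equation}\label{fat}
\lcs(xv_a,xv_c)+\lcp(v_cy,v_by)<|v_c|\qquad\text{whenever }a\ne c\ne b.
\end{equation}
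Then some legal infinite squarefree word is $(9,\ell)$-covered, with
$\ell\ge m$.
\end{lemma}

\begin{proof}
We join $y$ to $x$ by a shortest possible word $W$, and then substitute
three of the words $Wv_k$ into a ternary squarefree word.

A tree of bounded degree with many leaves has a path with many
branchings. So we can choose members $\sigma,\sigma'$ of the family, and
a large subfamily not containing them, on which the numbers
$\alpha_k=\lcs(xv_k,x\sigma)$ are distinct and the numbers
$\beta_k=\lcp(v_ky,\sigma'y)$ are distinct. By (\ref{fat}),
$\alpha_k+\beta_k<|v_k|$.

Consider the legal words $\sigma W\sigma'$ that have no square of period
at most $N$, where $W$ begins with the first $N/2$ letters of $y$ and
ends with the last $N/2$ letters of $x$. One such word comes from a
member of $\LL$ that begins with $y$ and ends with $x$. Let
$U=\sigma W\sigma'$ be a shortest one. By Lemma~\ref{reduce}(b), $U$ is
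squarefree. No factor of length $2N$ occurs twice in $U$, since we could
delete the text from one occurrence to the other. Also $|W|\ge0.98N$.

Consider a word $Wv_{z_0}Wv_{z_1}\cdots$, and call the displayed
occurrences of the $v_k$ {\it slots}. The {\it suffix signature} $S_k$
consists of the last $\alpha_k+1$ letters of $v_k$ and the first $N/20$
letters of $W$. The {\it prefix signature} $S'_k$ consists of the last
$N/20$ letters of $W$ and the first $\beta_k+1$ letters of $v_k$. At a
slot, the two signatures share at most one letter.

Shorten each signature by $N/100$ letters on its $W$ side. Discard $k$ if
one of its shortened signatures occurs in the first or last $100N$
letters of $W$. By (O), and because the $\alpha_k$ and the $\beta_k$ are
distinct, only boundedly many $k$ are discarded. For the others, (O)
shows that within distance $99N$ of any slot, $S_k$ and $S'_k$ occur only
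in their own position at a slot holding $v_k$. Keep three indices, and
let $z$ be an infinite squarefree word over them.

Suppose our word contains a square. It does not lie in a copy of $U$, so
it reaches into some slot beyond the part shared with $\sigma$ or
$\sigma'$. Its period exceeds $N/5$, because $xv_ky$ is squarefree. The
centre cannot be interior to both signatures of that slot. Hence one arm
contains a signature.

If the period is at most $90N$, or if $|W|\le7N$, the copy of this
signature in the other arm lies at a slot with the same index. Otherwise
the arm also contains $7N$ letters of $W$ adjacent to the slot, together
with the signature on that side. The copy of these letters meets at most
one slot, so it includes $2N$ consecutive letters of a copy of $W$. These
determine their position in $W$, and again the slot is matched with a
slot of the same index.

Say slot $j$ is matched with slot $j+p$. Each slot $i$ between them has
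its prefix signature in the first arm or its suffix signature in the
second. Working inwards from $j$ and $j+p$, we get $z_i=z_{i+p}$ in the
first case and $z_{i-p}=z_i$ in the second. So $z$ contains a square of
period $p$, a contradiction.

The word is legal, and it is $(9,|W|)$-covered.
\end{proof}

Call $X$ {\it rigid} if there is no family as in Lemma~\ref{three}. It
remains to prove Proposition~\ref{key} when $X$ is rigid.

\section{Gluing in the rigid case}\label{glue}

In this section $X$ is rigid. A {\it shortcut} in a word is a nonempty
interval whose deletion leaves a legal squarefree word.

\begin{lemma}\label{shortcut}
For every $C$ there is $C'$ such that, for $D\ge m$, no word of $\LL$ of
length $C'D$ has both of these properties: no factor of length $D$ occurs
twice, and every interval of length $CD$ in the middle third contains a
shortcut.
\end{lemma}

\begin{proof}
Choose $2k_0$ shortcuts, with consecutive ones between $100D$ and
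$(2C+100)D$ apart. Form the $k$th word by deleting shortcuts $k$ and
$k_0+k$. A square in it would contain both deletion points. Comparing its
arms would then give a repeated factor of length $D$ in the original
word. So these words are squarefree.

For the same reason, the common prefix of two of them ends within $D$ of
the first deletion, and their common suffix ends within $D$ of the last.
Thus (\ref{fat}) holds, and a large $C'$ provides the contexts.
\end{proof}

A {\it ladder with $M$ steps} is a word $We_1We_2\cdots e_MW$ in $\LL$
such that $|W|\ge m$, $|e_k|\le|W|/100$, and the numbers
$\mu_k=\lcs(We_k,We_{k+1})$ are strictly increasing. The mirror
configuration is also called a ladder.

\begin{lemma}\label{ladder}
A ladder has fewer than $M_0$ steps, where $M_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $t=|W|$. For $i<j$ we have $\lcs(We_i,We_j)=\mu_i$, so the $e_k$ are
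distinct. By (O), both $\mu_i$ and $\pi(i,j)=\lcp(e_iW,e_jW)$ are less
than $t/50$.

Let $S_k$ be the last $\mu_k+1$ letters of $We_k$ followed by the first
$t/10$ letters of $W$. Let $S'_k$ be the last $t/10$ letters of $W$
followed by the first $t/50$ letters of $e_kW$. As in Lemma~\ref{three},
with boundedly many exceptions $k$, these words occur only at $e_k$. This
remains true if some blocks $e_jW$ are deleted. Pass to a long stretch
with no exceptional index. It has no repeated factor of length $4t$.

Delete the blocks between $i$ and $j$, leaving
$\cdots e_{i-1}We_iWe_jW\cdots$. A square in this word must contain the
$W$ after $e_i$, and must extend to the left of the point where $We_i$
differs from $We_{j-1}$. So it contains $S_i$, and its centre is inside
$S_i$. It then contains $S'_i$, so its centre is within $t/50$ of $e_i$.
It cannot contain $S'_j$, so by (O) its period is $|We_i|$. Such a square
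exists exactly when
$$\mu_{i-1}+\pi(i,j)\ge|e_i|.$$
This inequality fails for $j=i+1$. Suppose it holds for both $(i,i+2)$
and $(i,i+3)$. Then $\pi(i,i+2)$ and $\pi(i,i+3)$ exceed $\pi(i,i+1)$. It
follows that $\pi(i+1,i+3)=\pi(i,i+1)=\pi(i+1,i+2)$, so the inequality
fails for $(i+1,i+3)$. Thus any four consecutive steps contain a
shortcut, and Lemma~\ref{shortcut} applies.
\end{proof}

\begin{proposition}\label{fast}
There are absolute constants $K$ and $c$ such that, with $t_0=cm$, the
following hold when two words of $\LL$ are glued. For $t\ge t_0$, at most
$K$ steps have period in $[t,2t]$. For $d\ge t_0^3$, the steps of period
less than $d$ delete at most $3Kd$ letters.
\end{proposition}

\begin{proof}
We show that a long run of steps with nearly equal periods forces a
structure that we call a spiral, and that a long spiral contains many
shortcuts.

{\it Agreement.} Extend $A$ and $B$ to points of $X$. At any moment the
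junction is at a position $a$ of $A$ and a position $b$ of $B$. Let
$\lambda$ and $\rho$ be the lengths on which the two points agree to the
left and to the right of these positions. Every square extends beyond
both agreements. After a right step with $e$ letters on the left,
$$\lambda'\ge e>\lambda,\qquad \rho'\ge\min(\rho,T-e),$$
and left steps are symmetric. Hence
$\lambda'+\rho'\ge\min(T,\lambda+\rho+1)$. Also $\lambda'+\rho'\ge T$
whenever $\lambda$ or $\rho$ decreases.

Once $\lambda+\rho\ge T$, all squares of period $T$ lie in a single
$T$-periodic stretch of length less than $4T$. So at most two more steps
have period $T$. In particular at most $T+3$ steps have period $T$. The
second assertion therefore follows from the first, by summing over dyadic
ranges.

{\it Runs of steps.} Consider consecutive steps with periods in
$[t,(1+\varepsilon)t]$, where $\varepsilon\le1/300$ and $t\ge2m$. We
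claim that a run of them in which $\lambda$ never decreases contains
fewer than $M_1=600(M_0+3)$ right steps.

Let $p_k$ and $\lambda_k$ be the values of $b$ and $\lambda$ just before
the $k$th right step. The $\lambda_k$ are strictly increasing and less
than $2t$. Around $p_k$ and $p_{k+1}$, the point $B$ agrees with itself
on exactly $\lambda_k$ letters to the left, and on at least
$t-\lambda_{k+1}$ letters to the right. If there are $M_1$ right steps,
then $M_0+3$ consecutive $\lambda_k$ lie in an interval
$[\lambda^*,\lambda^*+t/300]$. The factors of length $t-t/300$ starting
at the positions $p_k-\lambda^*$ are then all equal, and they form a
ladder. This proves the claim.

The claim has a mirror version for left steps. Put $M=2M_1+5$. Then after
the first $M$ steps we always have $\lambda+\rho\ge t$, any $M$
consecutive steps include both kinds, and fewer than $M$ steps share a
period.

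{\it Spirals.} For each later step $i$, let $b_i$ be the current position
in $B$ and let $s_i$ be the circle. Let $I_i$ be the interval of $B$ from
$b_i-\lambda$ to the right end of the square. By the formulas above,
\begin{itemize}
\item $I_i$ is a factor of $s_i^\omega$, it contains $b_i$, and
$|I_i|\le3t$;
\item $|I_i\cap I_{i+1}|\ge t$;
\item $0\le b_{i+1}-b_i\le2t$ and $b_{i+M}\ge b_i+t$;
\item the lengths $|s_i|\in[t,(1+\varepsilon)t]$ are nondecreasing, and
$|s_{i+M}|>|s_i|$.
\end{itemize}
We call this an {\it ascending spiral} of scale $t$. Its {\it span} is
the interval from the first $b_i$ to the last, with $5t$ letters removed
at each end. Symmetrically, $A$ contains a {\it descending spiral}.

Put $\kappa=1/(9M)$, and fix $\varepsilon=\kappa^2/2$. Let $J$ be an
interval of the span of length $(1+\eta)t$, with $0<\eta\le1$. Every
subinterval of $J$ of length $t$ lies in some $I_i$, and at most $9M$ of
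the $I_i$ meet $J$. So some $I_i$ meets $J$ in at least
$(1+\eta\kappa)t$ letters.

Call an interval a {\it run} if it has length $(1+\kappa)t$ and is a
factor of $s^\omega$ for a circle $s$ with
$|s|\in[t,(1+\varepsilon)t]$. Taking $\eta=1$, every interval of length
$2t$ in the span contains a run. Taking $\eta=\kappa$ and using
Lemma~\ref{reduce}(a), the period of any run in the span equals $|s_i|$
for some $I_i$ that meets it.

So the periods of runs increase along the span, and they increase
strictly over a distance $3Mt$. With $D=4Mt$ this has two consequences.
\begin{itemize}
\item[(i)] The span has no repeated factor of length $D$.
\item[(ii)] An ascending and a descending spiral of the same scale cannot
share an interval of length $D$ in their spans.
\end{itemize}

{\it Spirals are short.} Suppose that a spiral of scale $t\ge8m/\kappa$
has a very long span $B_0$. Delete one period from a run of $B_0$, and
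glue the two remaining pieces. They agree on $\kappa t/2$ letters, so all
periods exceed $\kappa t/4$. By (i), all periods are less than $2D$.
Cover this range by intervals $[t_r,(1+\varepsilon)t_r]$, $1\le r\le q$,
where $q$ is an absolute constant.

Choose constants $n_1\ll n_2\ll\cdots\ll n_q$. Give the run {\it colour}
$r$ if range $r$ is the first in which more than $n_r$ steps occur. A run
with no colour yields a shortcut of length $O(n_qt)$.

A run of colour $r$ at position $p$ yields two spirals of scale $t_r$: an
ascending one spanning $[p+d'_r,p+d''_r]$, and a descending one spanning
$[p-d''_r,p-d'_r]$. Here $d'_r=O((1+n_1+\cdots+n_{r-1})t)$, while $d''_r$
is a fixed positive multiple of $n_rt$. By (ii), the runs of colour $r$
in an interval of length $d''_r$ lie within $2d'_r+O(t)$ of each other.

Hence such an interval has a subinterval of length $d''_{r-1}$ free of
colour $r$, where $d''_0=10t$. Descending from $r=q$ to $r=1$, every
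interval of length $d''_q$ away from the ends of $B_0$ contains a run
with no colour. This contradicts Lemma~\ref{shortcut}.

So spirals have boundedly many terms, and the first assertion follows.
\end{proof}

\section{The local structure}\label{local}

Suppose Proposition~\ref{key} is false. For each $R\ge9$ choose a
counterexample $(F,m)$ and a corresponding $X$, which must be rigid. Pass
to an ultraproduct (see \cite{Goldblatt}). We obtain a rigid $X$ such
that no legal infinite squarefree word is $(R,\ell')$-covered with $R$
standard and $\ell'\ge m$. Words and lengths are now internal, while the
absolute constants remain standard.

Fix $u_0\in\LL$ of length $2m$. If $Au_0$ and $u_0B$ lie in $\LL$, then
$Au_0B$ is legal and has no square of period at most $m$. Choose a
nonstandard $\ell$ larger than $t_0^3$ and than the gaps between
occurrences of $u_0$. A number is {\it limited} if its absolute value is
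at most a standard multiple of $\ell$. Fix $\xi\in X$. We only look at
limited positions of $\xi$. By Lemma~\ref{compact},
\begin{equation}\label{infinite}
\begin{array}{c}
\text{finitely many words of $\LL$ of limited length cannot contain}\\
\text{all the factors of length $\ell$ at limited positions of $\xi$.}
\end{array}
\end{equation}

Sequences are indexed by standard integers, and we thin them freely. By
Ramsey's theorem and a diagonal argument, we may assume that each of
countably many properties of tuples of large indices depends only on the
order of the indices. We then say that the property holds, or fails,
{\it generically}. We also use countable saturation: countably many
internal conditions can be satisfied together if any finitely many of
them can.

A sequence of words $f_k$ is {\it sparse} if, for each standard $C$, a
squarefree word of length $C\ell$ contains a bounded number of the $f_k$.

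\begin{lemma}\label{two}
Let $N\ge\ell$ be limited, and let $P,Q\in\LL$ have length $2N$. There is
no infinite sequence of legal squarefree words $Pv_kQ$ with
$|v_k|\le N/100$ in which $v_k$ contains disjoint factors $f_k,f'_k$
belonging to two sparse sequences.
\end{lemma}

\begin{proof}
Generically, $f_k$ and $f'_k$ do not occur in $Pv_jQ$ for $j\ne k$. This
gives (\ref{fat}), contrary to rigidity.
\end{proof}

Let $j_1,j_2,\ldots$ be distinct standard integers, which we may take
monotone. For a rational interval $J$, let $w_k[J]$ be the factor of
$\xi$ at the positions $(j_k+J)\ell$. Call $J$ {\it tight} if generically
two of the words $w_k[J]$ have a common factor of length $0.9|J|\ell$,
and {\it scattered} otherwise. If $J$ is scattered, then $(w_k[J])$ is
sparse. A real number is {\it singular} if each of its neighbourhoods
contains a scattered interval.

A compact interval $H$ without singular points is covered by arbitrarily
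small overlapping tight intervals. By (O), the shifts that match
neighbouring ones are equal. So for large $k$ the words $w_k$ agree on
$H$, up to arbitrarily small shifts.

\begin{lemma}\label{single}
There is at most one singular point.
\end{lemma}

\begin{proof}
We first show that their number is bounded. Suppose that $r$ disjoint
scattered intervals lie in an interval corresponding to $d\ge\ell$
letters, where $r$ is a large absolute constant. Let $z_k$ be the factor
of $w_k$ on this interval, and mark its $r$ scattered factors. Extend
$z_k$ on each side by between $5Kd$ and $6Kd$ letters, to a word
$V_k\in\LL$ that begins and ends with $u_0$.

Put $N=10^4Kd$. Fix $A,B$ of length $30KN$ with $Au_0,u_0B\in\LL$. For
large $k$, no marked factor occurs in $A$ or $B$.

In $AV_kB$, delete the squares of period less than $d$. By
Proposition~\ref{fast}, the two junctions do not interact and $z_k$ is
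untouched. Next continue gluing up to period $3N$, first at the left
junction while ignoring $B$, and then at the right junction while
ignoring $A$. The number of these steps is bounded by an absolute
constant. So by Lemma~\ref{reduce}(c) we obtain a word $A'V'B'$ in which
$V'$ still contains many marked factors.

Any remaining square of period at most $3N$ contains all of $V'$. If the
shortest has period at most $|V'|$, delete one period from $V'$. After
this, any remaining square of period at most $3N$ contains the new middle
part and has period greater than its length. One of its arms would
contain a marked factor whose copy lies in $A$ or $B$. So no such square
remains.

For infinitely many $k$, the lengths of $A'$ agree to within $d$, and so
do the lengths of $B'$. This contradicts Lemma~\ref{two}.

Thus there are finitely many singular points. If there are at least two,
the words $w_k$ have common contexts of any limited length on both sides
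of these points. Lemma~\ref{two} is again contradicted.
\end{proof}

Suppose there is a singular point. Fix a small standard $\varepsilon>0$.
Up to small shifts we can write $w_k=xe_ky$ on any limited range, for all
large $k$. Here $x$ and $y$ do not depend on $k$, and the $e_k$ are
distinct words of length at most $\varepsilon\ell$.

Let $\sigma,\sigma'$ be words such that the numbers
$\alpha_k=\lcs(xe_k,\sigma)$ are distinct and the numbers
$\beta_k=\lcp(e_ky,\sigma')$ are distinct. We take both sequences
monotone. By (O), these numbers are $O(\varepsilon\ell)$.

\begin{lemma}\label{borders}
Generically, $\alpha_j+\beta_k\ge|e_k|$ and $\alpha_k+\beta_j\ge|e_k|$
for all $j\ne k$.
\end{lemma}

\begin{proof}
Otherwise one of the following holds generically:
\begin{align}
\alpha_j+\beta_k&<|e_k|\quad\text{whenever }\alpha_j<\alpha_k;\label{left}\\
\alpha_k+\beta_j&<|e_k|\quad\text{whenever }\beta_j<\beta_k.\label{right}
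\end{align}
By symmetry assume (\ref{left}). We build squarefree words containing two
of the $e_k$, and contradict Lemma~\ref{two}.

If (\ref{right}) fails, saturation gives $p$ with
$|e_k|-\alpha_k\le p\le\beta_k$ for all $k$. Move a few letters from $y$
into the $e_k$, and then move the first $p$ letters of the $e_k$ into
$x$. We may thus assume that
\begin{equation}\label{fan}
\text{either (\ref{right}) holds, or $\alpha_k\ge|e_k|$ for all $k$.}
\end{equation}

Call a length {\it short} if it is $O(\varepsilon\ell)$. Whenever needed
we discard finitely many $k$ and shorten $\sigma$ and $\sigma'$, keeping
their lengths at least $\alpha_k$ and $\beta_k$ for all remaining $k$. In
this way they are short, and $\sigma y$ and $x\sigma'$ lie in $\LL$ on
the range under consideration.

The {\it suffix branch letter} of $e_k$ is the letter before the last
$\alpha_k$ letters of $xe_k$. The {\it suffix signature} runs from that
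letter through the first $\ell/100$ letters of $y$. The prefix branch
letter and prefix signature are defined symmetrically. Both sequences of
signatures are sparse. So in the words below, for generic indices, each
signature occurs only in its own position.

Suppose a slot $e_k$ is flanked by $\ell/4$ letters of $x$ and of $y$. A
square that meets the slot has period greater than $\ell/10$, and neither
arm contains a signature. Therefore:
\begin{itemize}
\item[($*$)] every square ends before the prefix branch letter, or starts
after the suffix branch letter, or is {\it centred} at the slot, meaning
that its centre lies inside both signatures.
\end{itemize}

For a word $W$ of limited length, put
$$\lambda=\lcs(x,\sigma W)-|W|,\qquad \rho=\lcp(y,W\sigma')-|W|.$$
Call $W$ a {\it return} if it satisfies the following conditions.
\begin{itemize}
\item $W$ ends with the last $0.3\ell$ letters of $x$, and $\rho$ is
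nonnegative or short.
\item $\sigma W\sigma'$ is legal and squarefree, and generically so is
$We_ky$.
\item Either (\ref{right}) holds, or
$\alpha_k+\min(\rho,\beta_k)\ge|e_k|$ for all $k$.
\end{itemize}

{\it Step 1: there is no return.} Given one, consider $xe_aWe_by$. By
($*$) and the definition, a square in this word is centred at one slot
and ends, or starts, within a short distance of the other. By (O) its
period is $|e_aW|$ or $|We_b|$. So there is no square provided that
\begin{align*}
\min(\lambda,\alpha_a)+\min(\beta_a,\beta_b)&<|e_a|,\\
\min(\alpha_a,\alpha_b)+\min(\rho,\beta_b)&<|e_b|.
\end{align*}
Since $xe_ky$ is squarefree, we know that
\begin{equation}\label{own}
\min(\lambda,\alpha_k)+\min(\rho,\beta_k)<|e_k|.
\end{equation}
We may assume that $\lambda$ is below all the $\alpha_k$ or above them
all, and likewise for $\rho$ and the $\beta_k$.

If $\alpha_a<\alpha_b$, the second inequality follows from (\ref{left}).
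The first follows from (\ref{left}) when $\lambda$ is below, and from
(\ref{own}) when $\lambda$ and $\rho$ are both above. In the remaining
case (\ref{own}) reads $\alpha_k+\rho<|e_k|$. So (\ref{right}) holds, by
the definition of a return, and both inequalities hold when
$\beta_b<\beta_a$. In all cases Lemma~\ref{two} is contradicted.

{\it Step 2.} Let $P$ be a word of limited length that ends with the last
$\ell/3$ letters of $x$, with $P\sigma'$ legal and squarefree. We claim
that $Pe_ky$ is generically squarefree.

Otherwise the square is centred at the slot. Its first arm contains a
copy of the beginning of $y$, which marks off a suffix $W$ of $P$ such
that the period is $|We_k|$. Take the shortest $W$ that arises for
infinitely many $k$. Then $|W|\ge0.3\ell$, since otherwise the square
lies in $xe_ky$. By (\ref{left}), the text preceding $W$ must agree with
$\sigma$ beyond every $\alpha_k$. So $\sigma W\sigma'$ is a factor of
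$P\sigma'$, and $\alpha_k+\min(\rho,\beta_k)\ge|e_k|$. Thus $W$ is a
return, contrary to Step 1.

{\it Step 3.} Let $v$ and $v^+$ be the suffixes of $x$ of lengths $\ell$
and $3\ell$. We claim that $v$ does not occur at a limited position of
$y$.

Otherwise let $W_0$ be a prefix of $y$ ending with $v$, and glue
$\sigma W_0$ to $\sigma'$. All periods are at least $\ell/2$. The result
is $\sigma W\sigma'$, where $W$ is a prefix of $y$ ending with the last
$\ell/3$ letters of $x$. By Step 2 and (\ref{fan}), $W$ is a return.

{\it Step 4.} Choose a factor $z$ of $\xi$, of limited length
$d\ge4\ell$, that contains $r$ occurrences of $v^+$, where $r$ is a large
absolute constant. Put $d_1=100Kd$.

For large $k$, the text of $\xi$ after $e_k$ begins with $d_1$ letters of
$y$. Let $W_0$ be this text up to the end of the next occurrence of
$v^+$. Delete shortest squares from $\sigma W_0\sigma'$, each time
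removing letters from an end of $W_0$ that the square touches.

The periods are at least $3\ell/2$, so the middle part always ends with
$v$. By Step 3 it never becomes a prefix of $y$. The first square to
start in $\sigma$ has period at least $d_1/2$. We end with a squarefree
word $\sigma W\sigma'$. Here $W$ begins with $d_1/3$ letters of $y$, ends
with $v$, and contains $v^+$ at most as a suffix. Put
$N=1000(|W|+d_1)$.

Now take a word of $\LL$ that contains $z$, has $30KN$ letters before $z$
and between $5Kd$ and $6Kd$ letters after it. Take a suffix of $x\sigma'$
of length between $5Kd$ and $6Kd$. Choose the two words to overlap in
$u_0$, and glue them up to period $3N$.

Steps of period less than $d$ touch neither $z$ nor the last $4\ell$
letters. Later steps preserve the last $d$ letters, and steps of period
greater than $13Kd$ preserve the last $13Kd$. So only boundedly many
steps can split $z$. By Lemma~\ref{reduce}(c) the result is $P\sigma'$,
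where $P$ ends with $v^+$ and has another occurrence of $v^+$ among its
last $13Kd$ letters.

Consider a square of period at most $3N$ in $Pe_aWe_by$. By ($*$) it is
centred at a slot.

Suppose that the slot is $e_b$. By Step 2 the square does not lie in
$We_by$. So its period is $|We_b|$, and $W$ is a return. This is
impossible.

Suppose that the slot is $e_a$. By Step 2, applied to a suffix of $P$,
the period exceeds $d_1/4$. So the first arm contains the extra
occurrence of $v^+$. Its copy in the second arm lies in $W$ and is not a
suffix of $W$. This is also impossible.

So there is no such square, and Lemma~\ref{two} is contradicted.
\end{proof}

A {\it chain} is a triple $(x,E,y)$ with $xey\in\LL$ for all $e\in E$,
where each word of $E$ is both a prefix and a suffix of every longer one.

\begin{proposition}\label{chains}
For each standard $\Lambda$ there are finitely many {\rm fixed words} in
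$\LL$, and finitely many chains with $|e|\le\ell/\Lambda$ for all
$e\in E$, with the following property. For each standard integer $j$, the
factor of $\xi$ of radius $\Lambda\ell$ around $j\ell$ occurs in a fixed
word or in one of the words $xey$. All these words have limited length.
\end{proposition}

\begin{proof}
The space of ultrafilters on the standard integers is compact. So it
suffices to show, for each nonprincipal ultrafilter, that one word or one
chain serves for almost all $j$. Choose $j_1,j_2,\ldots$ successively so
that each property of tuples under consideration takes its iterated
almost sure value. If there is no singular point, one fixed word serves.
Otherwise the factor around $j\ell$ lies in $xe_jy$ for almost all $j$.

We choose $\sigma$ for almost all $j$ at once. Suppose that, for almost
all $j$, the number $\lcs(xe_j,xe_{j'})$ has an almost sure value as a
function of $j'$. The corresponding suffixes are nested, and we let
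$\sigma$ extend them all. Otherwise let $\sigma=xe_{j_0}$ for some $j_0$
with no such value. In both cases the $\alpha_j$ are generically
distinct. Choose $\sigma'$ in the same way.

Put $f_j=|e_j|-\alpha_j$. By Lemma~\ref{borders}, $f_j\le\beta_{j'}$
generically, for both orders of $j$ and $j'$. So almost every $f_j$ is an
almost sure lower bound for $\beta$, and almost every $\beta_j$ is an
almost sure upper bound for $f$. Either one of these numbers is both, or
all those of the first kind lie below all those of the second and
saturation applies. Either way there is $p\ge0$ with
$f_j\le p\le\beta_j$ for almost all $j$. Similarly there is $q\ge0$ with
$|e_j|-\beta_j\le q\le\alpha_j$ for almost all $j$.

Let $x'$ be $x$ followed by the first $p$ letters of $\sigma'$. Let $y'$
be the last $q$ letters of $\sigma$ followed by $y$. Then $xe_jy$ begins
with $x'$ and ends with $y'$. These two words overlap for at most one
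$e_j$. Indeed, two different overlaps would have the form $o$ and $ouo$,
and the word with overlap $o$ would contain $ouou$.

So $xe_jy=x'e'_jy'$ for almost all $j$. Our inequalities say that the
$e'_j$ are prefixes of a single word and suffixes of a single word. Hence
they form a chain.
\end{proof}

\section{The end of the proof}\label{end}

We now reach a contradiction by replacing a few neighbouring members of
the chains by other members.

Apply Proposition~\ref{chains} with $\Lambda=10^6M_0$. A {\it site} is an
occurrence in $\xi$ of a word $e$ of one of the chains $(x,E,y)$, flanked
by $\Lambda\ell/2$ letters of $x$ and of $y$. We call $e$ the
{\it filler} of the site, and $|e|$ its {\it size}. Discard the fillers
that occur at no site. By (\ref{infinite}), infinitely many remain.

For each chain fix a word $\bar e$ that has every filler as a prefix and
a suffix. If there is a largest filler, let $\bar e$ be that filler and
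move $x\bar ey$ to the fixed words. Otherwise use saturation. Put
$\alpha(e)=\lcs(xe,x\bar e)$ and $\beta(e)=\lcp(ey,\bar ey)$, and define
branch letters and signatures as before.

If $e$ is shorter than $e'$ in the same chain, then $e'=eue$. The word
$x$ cannot end with $eu$, and $y$ cannot begin with $ue$. Hence
\begin{equation}\label{lac}
2|e|<|e'|,\qquad |e|\le\alpha(e)<|e'|,\qquad |e|\le\beta(e)<|e'|.
\end{equation}

Let $I$ be the set of sizes. There are two cases.
\begin{itemize}
\item[] {\it Case 1: $I$ is well ordered.} Move finitely many fillers to
the fixed words, so that $I$ has no greatest element. Put $I_1=I$.
\item[] {\it Case 2: $I$ is not well ordered.} Obtain $I_1$ by removing
the largest well-ordered initial segment of $I$. Then $I_1$ has no least
element.
\end{itemize}
The {\it end} of $I_1$ means its upper end in Case 1 and its lower end in
Case 2. Choose $s_1,s_2,\ldots$ tending to the end. By (\ref{lac}) we can
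arrange that no size is within a factor $1+\eta$ of any $s_i$, for some
standard $\eta>0$. A filler is {\it deep at stage $i$} if its size lies
in $I_1$ beyond $s_i$. Every stage has infinitely many deep fillers.

Call a sequence of numbers {\it negligible} if its absolute values are
eventually bounded by one element of $I_1$ (Case 1), or by all elements
of $I_1$ (Case 2). Call it {\it large} if its absolute values eventually
exceed all elements of $I_1$ (Case 1), or one element of $I_1$ (Case 2).

Let $(a_k)$ be a strictly monotone sequence in a chain, and let $d$ be a
constant. By (\ref{lac}), the sequence $\alpha(a_k)+d$ is negligible, or
large, or {\it critical}. The last means that $d$ is negligible and that
the sizes $|a_k|$ lie in $I_1$ and tend to its end. The same holds for
$\beta$.

\medskip
{\it Links.} A {\it frame} is a factor $AWCWB$ of $\xi$ with
$0<|C|\le12\ell$ and $|A|=|B|=12\ell$. Since $\xi$ is squarefree,
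\begin{equation}\label{frame}
\lcs(A,C)+\lcp(C,B)<|C|.
\end{equation}
Say that a deep site $a$ is {\it linked to} a deep site $c$ if the
following holds in some frame, or in its mirror image. The site $a$ lies
in $A$ and the site $c$ lies in $C$. When we read leftwards from the two
copies of $W$, the first mismatch is at the suffix branch letter of $a$,
and it comes before the suffix branch letter of $c$ is reached. Finally,
this comparison aligns the two fillers to within $O(\ell/\Lambda)$.

\medskip
{\it The group.} Fix a large stage. We identify sites less than $\ell$
apart. Two deep sites are then more than $\Lambda\ell/4$ apart, because a
deep signature does not occur in any of the finitely many contexts $x,y$.
Start with two deep sites whose distance is within $\ell$ of the infimum.

Extend this group at either extreme site $g$ for as long as possible, by
the following rule. Let $d_g$ be the distance from $g$ to its nearest
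neighbour in the group. In Case 1, add a deep site to which $g$ is
linked. In Case 2, add a deep site that is linked to $g$. In both cases
the new site must be within $d_g+100\ell$ of $g$.

Consider successive extensions in one direction. The texts between
consecutive sites agree, except for $O(M_0\ell)$ letters at their ends.
By the definition of a link, the successive mismatches are strictly
monotone in depth. So these texts form a ladder. By Lemma~\ref{ladder}
the group has boundedly many sites. They are consecutive among the deep
sites.

Thin the stages so that all groups have the same number of sites, the
same chains, and the same links between neighbours. We may also assume
that the filler of each site of the group is strictly monotone in the
stage.

\medskip
{\it The substitution.} Take a stage $i$. Give each site of its group an
{\it index} greater than $i$, and replace its filler by the filler of the
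corresponding site at that later stage. If $a$ is linked to its neighbour
$c$, we require
\begin{equation}\label{order}
{\rm index}(a)\le{\rm index}(c)\ \text{ in Case 1},\qquad
{\rm index}(a)\ge{\rm index}(c)\ \text{ in Case 2}.
\end{equation}
Two sites share an index exactly when they are joined by a sequence of
neighbours linked in both directions. Such an assignment exists because
the links lie along a line.

Sites that share an index have their branch letters at different depths
in a common alignment, so they have different signatures. Therefore, for
generic indices, each new signature occurs only in its own position
within any given limited range. So ($*$) holds at each replaced site.

\medskip
{\it Claim.} Generically, no square of period at most $d_g+50\ell$ meets
a replaced site $g$.

\medskip
Suppose there is such a square. Its period exceeds $\Lambda\ell/5$.
Trimming about $5\ell$ letters from each end of its arms, we obtain a
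frame $AWCWB$ of $\xi$. The word $W$ contains no replaced site, and
(\ref{frame}) fails after the substitution. For fixed $i$ there are
finitely many frames to consider, so we may assume that the frame depends
only on $i$.

Now use Proposition~\ref{chains}, the pigeonhole principle and (O). As
the stage varies, each of $A$, $C$ and $B$ may be assumed to be either a
constant word, or a constant context around a strictly monotone sequence
of fillers. Call these fillers $a_k$, $c_k$ and $b_k$. Whether each of
them belongs to the group does not depend on the stage. A filler that is
not replaced is said to have index $i$.

Let $\lambda(j,k)$ be the value of $\lcs(A,C)$ with fillers $a_j$ and
$c_k$, less the number of letters of $C$ after its filler. Define
$\rho(j,k)$ symmetrically from $b_j$ and $c_k$. Then (\ref{frame}) reads
$\lambda+\rho<|c_k|$. Comparing each text with the one in which the
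filler is $\bar e$, we find constants $d,d_1$ such that
\begin{equation}\label{min}
\lambda(j,k)\ge\min\bigl(\alpha(a_j)+d,\ \alpha(c_k),\ d_1\bigr).
\end{equation}
Equality holds when the minimum is attained only once, and in particular
for generic $j\ne k$. Terms belonging to constant words are omitted. The
same applies to $\rho$.

Let $k$ be the index at $C$. If $C$ is constant, let $k$ be the largest
index in use in Case 1, and let $k=i$ in Case 2. The frame of stage $k$
satisfies (\ref{frame}), and the substituted frame does not. So one side,
say $A$, has an index $j\ne k$ with $\lambda(j,k)>\lambda(k,k)$. By
(\ref{min}) this forces
\begin{equation}\label{branch}
|a_j|>|a_k|,\qquad \lambda(k,k)=\alpha(a_k)+d<\alpha(c_k).
\end{equation}

In Case 1 all varying fillers increase, so $j>k$. In Case 2 the replaced
fillers decrease, so $j<k$. In both cases our choice of $k$ shows that
$C$ is not constant. We now show that $d$ is negligible and that $a_k$
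and $c_k$ are both deep at stage $k$.

In Case 2, $k>i$, so $c$ is replaced. Its signatures occur only once, so
$\lambda\le\alpha(c_k)$ and $\rho\le\beta(c_k)$ in the substituted frame.
Since $\lambda+\rho>0$ there, no term in either minimum is large and
negative. By (\ref{branch}), $\alpha(a_k)+d$ is not large and positive
either. The $a_k$ are strictly decreasing, so their sizes lie in $I_1$.
Hence $\alpha(a_k)+d$ is critical. Moreover $\rho(k,k)$ is bounded below
by a negligible quantity. So (\ref{frame}) gives
\begin{equation}\label{size}
|a_k|<|c_k|+\text{negligible}.
\end{equation}
By the choice of $s_k$, the filler $a_k$ is deep.

In Case 1, $j>i$, so $a$ is replaced. Suppose first that $d$ is large. By
(\ref{branch}) it is negative, so $\rho$ is large and positive in the
substituted frame. This requires $B$ to have index $k$, and to agree with
$C$ far beyond both fillers. By (O), the two constant contexts after the
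fillers are then aligned in a way that does not depend on $k$. So
$\rho(k,k)-|c_k|$ is constant. Also $\lambda(j,j)\ge\lambda(j,k)$ by
(\ref{min}). Hence the frame of stage $j$ violates (\ref{frame}), which
is impossible.

So $d$ is negligible in Case 1. By (\ref{branch}), the sizes $|c_k|$ tend
to the end of $I_1$. Since $\lambda(j,k)\le\alpha(c_k)$, no term in the
minimum for $\rho$ is large and negative. We obtain (\ref{size}) again,
and now it shows that $c_k$ is deep.

In both cases, (\ref{branch}) now says that $a_k$ is linked to $c_k$ at
stage $k$. These sites are consecutive deep sites. By the bound on the
period and the rule for extending the group, both belong to the group.
But then (\ref{order}) contradicts $j>k$ in Case 1, and $j<k$ in Case 2.
This proves the claim.

\medskip
{\it Conclusion.} Fix a stage $i$ and $k_0$ generic assignments of
indices, no two of which have an index in common. Let $N$ be $200$ times
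the span of the group.

By ($*$), a square that is centred at a replaced site $g$, or that lies
between $g$ and the next site of the group, has period at most
$d_g+\ell$. The claim excludes these squares. Any other square meeting a
replaced site starts after the suffix branch letter of the last site, or
ends before the prefix branch letter of the first site.

Let $g$ be the last site. Among its $k_0$ new fillers, take the one with
the largest $\alpha$. Let $\sigma$ be the part of $xe$ after the suffix
branch letter of this filler. Glue $\sigma$ to the text of $\xi$
following $g$, up to period $3N$.

By the claim, all periods exceed $d_g+50\ell$. So the first $d_g+49\ell$
letters of the text are preserved. By Proposition~\ref{fast} only a
limited number of letters is deleted, and what remains lies in $\LL$.
Proceed in the same way on the left.

We now have $k_0$ legal words in a common context from $\LL$, with no
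square of period at most $3N$. In each of them, the signatures of the
first and last sites occur in none of the others. So (\ref{fat}) holds,
contrary to the rigidity of $X$. This proves Proposition~\ref{key}, and
with it Theorems~\ref{morphic} and~\ref{decide}. \qed

\section{Applications}\label{appl}

\subsection{Orbit closures}

Every uniformly recurrent squarefree word can be approximated by morphic
ones.

\begin{corollary}\label{dense}
Let $w$ be an infinite squarefree word and let $m\ge1$. There is a
uniformly recurrent morphic squarefree word all of whose factors of
length $m$ are factors of $w$. If $w$ is uniformly recurrent, the morphic
word can be chosen to have the same prefix of length $m$ as $w$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{morphic} to the words of length $m$ that are not
factors of $w$. For the second statement, first enlarge $m$ so that every
factor of $w$ of that length contains the required prefix. Then take a
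suffix of the morphic word, which is again morphic \cite{AS}.
\end{proof}

\subsection{Labelled graphs}

Constraints such as prescribed letters at periodic positions are
described by labelled graphs, not by finitely many forbidden factors.

\begin{corollary}
Given a finite directed graph whose edges are labelled by letters, it is
decidable whether some infinite path has a squarefree label. If one does,
then one has a morphic squarefree label.
\end{corollary}

\begin{proof}
Suppose such a path exists. Then there is a uniformly recurrent
squarefree word $w$ all of whose factors label paths. For a factor $u$ of
$w$, let $E(u)$ be the set of endpoints of paths labelled $u$. Choose $u$
with $|E(u)|$ minimal. If $ur$ is a factor of $w$ ending in $u$, then
$E(ur)\subseteq E(u)$, so the two sets are equal. Hence every
concatenation of such words $r$ labels a path.

It follows that, for large $m$, every two-sided word whose factors of
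length $m$ occur in $w$ labels a path. Corollary~\ref{dense} now gives a
morphic label.

For the decision procedure, enumerate the finite sets $F$ such that every
two-sided word avoiding $F$ labels a path. This condition is an inclusion
of regular languages. Apply Theorem~\ref{decide} to each such $F$. In
parallel, search for a length at which no path has a squarefree label.
\end{proof}

The algorithm of Theorem~\ref{decide} does not need to know the constant
$R$, but our proof gives no explicit bound on its running time. We do not
know the complexity of the problem. Nor do we know whether it remains
decidable when the constraint is an arbitrary B\"uchi automaton.

\end{document}
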